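\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title[Large gaps between zeros of the zeta-function]
{A short proof of large gaps between zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no machine computation, that on the Riemann
Hypothesis the normalized gaps between consecutive zeros of the Riemann
zeta-function have upper limit at least $3.2$. This contains the bound
$3.072$ which Feng and Wu obtained from the Generalized Riemann Hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for a non-trivial zero of the Riemann
zeta-function $\zeta(s)$, and $\gamma'$ for the ordinate that follows
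$\gamma$. The number of zeros with $0<\gamma\le T$ is asymptotic to
$\frac{T}{2\pi}\log T$, so gaps are naturally measured in units of
$2\pi/\log\gamma$. Put
\[
 \lambda=\limsup_{\gamma\to\infty}\,(\gamma'-\gamma)\frac{\log\gamma}{2\pi}.
\]
A conjecture going back to Montgomery \cite{Mon} asserts that
$\lambda=\infty$.

Feng and Wu \cite{FW} proved $\lambda>3.072$ under the Generalized Riemann
Hypothesis for Dirichlet $L$-functions (GRH). Our purpose is to give a
simple proof of their theorem. It needs only the Riemann Hypothesis (RH),
and it yields a slightly larger constant.

\begin{theorem}\label{main}
RH implies $\lambda\ge3.2$. In particular, GRH implies $\lambda>3.072$.
\end{theorem}

The first explicit bound on RH was $\lambda>1.9$, due to Mueller
\cite{Mue}. The constant was raised to $1.9799$ by Montgomery and Odlyzko
\cite{MO}, to $2.337$ by Conrey, Ghosh and Gonek \cite{CGG1}, and to $2.69$
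by Bui, Milinovich and Ng \cite{BMN}. On GRH, the theorem of Feng and Wu
came after the bounds $2.68$, $3$ and $3.033$ of \cite{CGG2}, \cite{Ng} and
\cite{Bui}. Two later results on RH imply it. Bui and Milinovich \cite{BM}
reached $3.18$ by Hall's method \cite{Hall}, using the twisted fourth moment
of $\zeta(s)$ and the numerical values of nine-dimensional integrals. Durkan
and Pearce-Crump \cite{DP} recently reached $3.63846723$. Thus the constant
in Theorem \ref{main} is not a record, and the interest lies in the proof.

We use Mueller's criterion. Fix $c>0$, let $y\to\infty$, and set
\begin{equation}\label{par}
 L=\log y,\qquad \Delta=y^2L,\qquad T=y^2L^2,\qquad h=\frac{\pi c}{2L}.
\end{equation}
For a weight $H\ge0$ on the real line, let
\[
 \M_1=\int_{T/2}^{3T/2}H(t)\,dt,\qquad
 \M_2=\sum_{\gamma}\int_{\gamma-h}^{\gamma+h}H(t)\,dt,
\]
where the sum is over all non-trivial zeros, with multiplicity. We have
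$2h\sim2\pi c/\log T$. So if $\lambda<c$, the intervals
$[\gamma-h,\gamma+h]$ cover $[T/2,3T/2]$ once $y$ is large. Hence
\begin{equation}\label{crit}
 \lambda<c\quad\Longrightarrow\quad \M_2\ge\M_1\ \text{ for all large }y.
\end{equation}

In \cite{CGG1,BMN} the weight is $|A|^2$, where $A$ is a Dirichlet
polynomial of length at most $T$. Inoue, Kobayashi and Toma \cite{IKT} showed
that the resulting criterion cannot pass $3.022$. Feng and Wu work with
$|\zeta A|^2$, which brings in additive twists and hence GRH. Durkan and
Pearce-Crump introduced instead a polynomial indexed by reduced fractions
$m/n$, with $m,n$ squarefree and a little smaller than $\sqrt T$. A prime can
then either enter the numerator or leave the denominator, and this doubles
its contribution. That idea is essential here, and it is theirs. Their
coefficients depend on the sizes of $m$ and $n$ and on four further sums over
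prime factors, and their proof ends with a numerical inequality between two
quadratic forms.

We use the same kind of fractions and of Gaussian cut-off, with one explicit
choice of coefficients. Let
\[
 \Q=\{m/n:\ 1\le m,n\le y,\ mn\text{ squarefree}\},\qquad
 v(m)=\frac{\log(y/m)}{\log y}.
\]
With $d$ the divisor function, define
\begin{equation}\label{coef}
 a(m/n)=\frac{d(mn)}{\sqrt{mn}}\,v(m)v(n)\qquad(m/n\in\Q),
\end{equation}
and let $a(q)=0$ for all other positive rationals $q$. (For polynomials
indexed by integers, a divisor function times a polynomial in $v$ is the
choice of \cite{Ng,BMN}.) Our weight is $H(t)=w(t)A(t)^2$, where
\[
 A(t)=\sum_{q\in\Q}a(q)q^{it},\qquad
 w(t)=\frac1{\sqrt{2\pi}\,\Delta}\exp\Big(-\frac{(t-T)^2}{2\Delta^2}\Big).
\]
Since $a(q)=a(1/q)$, the function $A$ is even, and real on the real line. So
$H$ is entire, and $H(t)\ge0$ for real $t$. In terms of
$S=\sum_q a(q)^2$, the two mean values are as follows.

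\begin{theorem}\label{thM1}
As $y\to\infty$, we have $\M_1=(1+o(1))S$.
\end{theorem}

\begin{theorem}\label{thM2}
Assume RH. For fixed $c>0$, as $y\to\infty$,
\[
 \M_2\le\Big(\frac c7+\frac{5\pi^2c^3}{3024}+o(1)\Big)S.
\]
\end{theorem}

Take $c=16/5$. Since $\pi^2<10$,
\[
 \frac c7+\frac{5\pi^2c^3}{3024}<\frac{16}{35}+\frac{512}{945}
 =\frac{944}{945}.
\]
Therefore $\M_2<\M_1$ for large $y$, and \eqref{crit} gives
$\lambda\ge16/5$. This proves Theorem \ref{main}.

It remains to prove Theorem \ref{thM1}, which is done in Section 4, and
Theorem \ref{thM2}, which is done in Section 5. As in \cite{MO}, the explicit
formula turns $\M_2$ into a sum over primes. Two observations make that sum
easy. First, with the coefficients \eqref{coef} we can afford to replace
$\sin z$ by $z-z^3/6$, after which only two moments of $v(m)$ have to be
compared with $S$. Second, these moments satisfy a first-order recurrence, so
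no divisor sum has to be evaluated, not even $S$. The only results we quote
are the explicit formula, Stirling's formula and Mertens' estimate.

\section{Notation and definitions}

The letter $p$ stands for a prime, $k,m,n$ for positive integers, and $q,x$
for positive rationals. Elements $m/n$ of $\Q$ are always in lowest terms. We
abbreviate $[m]=\log m/L$, so that $v(m)=1-[m]$. Implied constants may depend
on $c$, and $o(\cdot)$ refers to $y\to\infty$. The Fourier transform is
$\hat f(\xi)=\int_{\mathbb R}f(t)e^{-i\xi t}\,dt$. In particular,
\[
 \hat w(\xi)=e^{-iT\xi-\Delta^2\xi^2/2}.
\]

For complex $z$ we have
\begin{equation}\label{square}
 A(z)^2=A(z)A(-z)=\sum_xC(x)x^{iz},\qquad C(x)=\sum_qa(q)a(xq).
\end{equation}
By Cauchy's inequality, $0\le C(x)\le C(1)=S$. Moreover $C(x)=0$ unless
$x=M/N$ with positive integers $M,N\le y^2$, so the sum over $x$ has at most
$y^4$ terms.

Finally, for $m/n\in\Q$ and $0\le j\le5$ we put
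\[
 b(m,n)=\frac{d(mn)^2}{mn}\,v(n)^2,\qquad
 S_j=\sum_{m/n\in\Q}b(m,n)v(m)^j.
\]
Thus $S_2=S$.

\section{Four lemmas}

The first lemma is the Guinand--Weil explicit formula; see
\cite[Lemma 1]{GG}.

\begin{lemma}\label{explicit}
Assume RH. Let $f$ be entire and real on the real line, with
$f(z)\ll_f(1+|z|)^{-2}$ for $|\operatorname{Im}z|\le1$. Then
\begin{align*}
 \sum_\gamma f(\gamma)={}&f(\tfrac i2)+f(-\tfrac i2)
 +\frac1{2\pi}\int_{\mathbb R}f(t)\Big(\operatorname{Re}
   \frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{it}2\Big)-\log\pi\Big)dt\\
 &-\frac1\pi\sum_{k\ge2}\frac{\Lambda(k)}{\sqrt k}
   \operatorname{Re}\hat f(\log k),
\end{align*}
where $\Lambda$ is the von Mangoldt function.
\end{lemma}

\begin{lemma}\label{diag}
Uniformly for integers $k\ge1$,
\[
 \hat H(\log k)=C(k)+O\big(S(ky)^{-2}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{square}, $\hat H(\log k)=\sum_xC(x)\hat w(\log(k/x))$, and the term
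$x=k$ is $C(k)$. Let $x=M/N\ne k$ with $M,N\le y^2$. As $kN$ and $M$ are
distinct positive integers,
\[
 |\log(k/x)|=|\log(kN/M)|\ge\log(1+1/M)\ge\frac1{2y^2}.
\]
Hence $\Delta|\log(k/x)|\ge L/2$. If $k>y^4$, we also have
$\log(k/x)\ge\frac12\log k$. So for every $k$,
\[
 \Delta|\log(k/x)|\ge\tfrac1{10}\log(ky),\qquad
 |\hat w(\log(k/x))|\le e^{-\log^2(ky)/200}\ll(ky)^{-6}.
\]
There are at most $y^4$ such $x$, and each has $C(x)\le S$.
\end{proof}

\begin{lemma}\label{mertens}
Let $g\in C^1[0,1]$ satisfy $|g|,|g'|\le B$. Uniformly for $m/n\in\Q$,
\[
 \sum_{\substack{p\le y/m\\ p\nmid mn}}\frac{[p]}p\,g([p])
 =\int_0^{v(m)}g(u)\,du+O\Big(\frac{B\log L}L\Big).
\]
\end{lemma}

\begin{proof}
Mertens' estimate says that $\sum_{p\le X}(\log p)/p=\log X+O(1)$ for
$X\ge1$. It gives
\[
 \sum_{p\mid mn}\frac{\log p}p\le\sum_{p\le L}\frac{\log p}p
 +\frac{\log(mn)}L\ll\log L,
\]
and then
\[
 \sum_{\substack{p\le y^u\\ p\nmid mn}}\frac{[p]}p
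 =u+O\Big(\frac{\log L}L\Big)\qquad(0\le u\le1).
\]
The lemma follows by partial summation.
\end{proof}

The last lemma uses Chebyshev's device of expanding $\log m$ over the prime
factors of $m$, familiar from Wirsing's work on multiplicative functions
\cite{Wir}.

\begin{lemma}\label{moments}
We have $S_0\sim15S$, $\ S_3\sim\frac37S$ and $S_5\sim\frac5{42}S$.
\end{lemma}

\begin{proof}
Let $0\le j\le4$. For squarefree $m$ we have $1-v(m)=\sum_{p\mid m}[p]$. We
insert this in $S_j-S_{j+1}$ and write $pm$ in place of $m$. Since
$b(pm,n)=4b(m,n)/p$ and $v(pm)=v(m)-[p]$, we get
\[
 S_j-S_{j+1}=4\sum_{m/n\in\Q}b(m,n)
 \sum_{\substack{p\le y/m\\ p\nmid mn}}\frac{[p]}p\big(v(m)-[p]\big)^j.
\]
By Lemma \ref{mertens} the inner sum is $v(m)^{j+1}/(j+1)+o(1)$, uniformly in
$m$ and $n$. So the right side is $4S_{j+1}/(j+1)+o(S_0)$, that is,
\[
 S_{j+1}=\frac{j+1}{j+5}\,S_j+o(S_0).
\]
Hence for $j=1,\dots,5$ the ratio $S_j/S_0$ tends to
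$\frac15,\frac1{15},\frac1{35},\frac1{70},\frac1{126}$ respectively. As
$S_2=S$, this is the assertion.
\end{proof}

\section{Evaluation of $\M_1$}

Let $z=t+i\eta$ with $|\eta|\le\frac12$ and $|t-T|\ge T/2$. Then
$|A(z)|^2\le y^5S$ by \eqref{square}, and $(t-T)^2/(4\Delta^2)\ge L^2/16$ by
\eqref{par}. Since $y^5e^{-L^2/16}\ll y^{-1}$, we obtain
\begin{equation}\label{decay}
 H(z)\ll\frac S{y\Delta}\exp\Big(-\frac{(t-T)^2}{4\Delta^2}\Big).
\end{equation}
Integration gives
\begin{equation}\label{tail}
 \int_{|t-T|\ge T/2}H(t)\log(2+|t|)\,dt\ll\frac{SL}y=o(S).
\end{equation}
Thus $\M_1=\hat H(0)+o(S)$. Lemma \ref{diag} with $k=1$ gives
$\hat H(0)=S+o(S)$, and Theorem \ref{thM1} follows.\qed

\section{Evaluation of $\M_2$}

We apply Lemma \ref{explicit} to
\[
 f(z)=\int_{-h}^hH(z+\alpha)\,d\alpha,\qquad
 \hat f(\xi)=\frac{2\sin h\xi}{\xi}\,\hat H(\xi).
\]
This function is entire, is real on the real line, and has Gaussian decay in
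horizontal strips. The sum over zeros is exactly $\M_2$.

By \eqref{decay}, $f(\pm i/2)=o(S)$. By Stirling's formula, the factor
multiplying $f(t)$ in the integral of Lemma \ref{explicit} is
$\log(2+|t|)+O(1)$. So the term containing that integral equals
\begin{align*}
 \frac h\pi\int_{\mathbb R}H(t)\big(\log(2+|t|)+O(1)\big)\,dt
 &=\frac h\pi\big(\log T+O(1)\big)\M_1+o(S)\\
 &=(c+o(1))S,
\end{align*}
by \eqref{tail}, Theorem \ref{thM1} and $\log T\sim2L$. In the sum over $k$
we use Lemma \ref{diag}, whose error terms add up to $O(Sy^{-2})$. Separating
the primes from the higher prime powers, we arrive at
\begin{equation}\label{split}
 \M_2=cS-\frac2\pi(I_1+I_2)+o(S),
\end{equation}
where
\[
 I_1=\sum_p\frac{\sin(h\log p)}{\sqrt p}\,C(p),\qquad
 I_2=\sum_p\sum_{j\ge2}\frac{\sin(jh\log p)}{jp^{j/2}}\,C(p^j).
\]

\subsection{A lower bound for $I_1$}
The exponent of $p$ in an element of $\Q$ is $-1$, $0$ or $1$. So if
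$a(q)a(pq)\ne0$, the exponent of $p$ in $q$ is $0$ or $-1$. The involution
$q\mapsto1/(pq)$ exchanges these two cases and preserves $a(q)a(pq)$. Hence
$C(p)$ is twice the contribution of the first case, and \eqref{coef} gives
\[
 C(p)=\frac4{\sqrt p}\sum_{\substack{m/n\in\Q\\ pm\le y,\ p\nmid mn}}
 b(m,n)\,v(m)\big(v(m)-[p]\big).
\]
Put $\kappa=\pi c/2$, so that $h\log p=\kappa[p]$. Since $C(p)\ge0$, and
$\sin z\ge z-z^3/6$ for all $z\ge0$,
\[
 I_1\ge4\sum_{m/n\in\Q}b(m,n)v(m)
 \sum_{\substack{p\le y/m\\ p\nmid mn}}\frac{[p]}p
 \Big(\kappa-\frac{\kappa^3[p]^2}6\Big)\big(v(m)-[p]\big).
\]
Write $v=v(m)$. By Lemma \ref{mertens}, the inner sum differs by $o(1)$,
uniformly in $m$ and $n$, from
\[
 \int_0^v\Big(\kappa-\frac{\kappa^3u^2}6\Big)(v-u)\,du
 =\frac{\kappa v^2}2-\frac{\kappa^3v^4}{72}.
\]
Lemma \ref{moments} now yields
\begin{equation}\label{I1}
 I_1\ge2\kappa S_3-\frac{\kappa^3}{18}S_5+o(S_0)
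 =\Big(\frac{6\kappa}7-\frac{5\kappa^3}{756}+o(1)\Big)S.
\end{equation}

\subsection{An estimate for $I_2$}
Looking again at the exponent of $p$, we see that $C(p^j)=0$ for $j\ge3$. We
also see that every non-zero term of $C(p^2)$ has the form $a(q/p)a(pq)$,
where $q=m/n\in\Q$ and $p\nmid mn$. As $v$ is decreasing, each of these two
factors is at most $2a(q)/\sqrt p$. Hence $C(p^2)\le4S/p$, and
\begin{equation}\label{I2}
 |I_2|\le4hS\sum_p\frac{\log p}{p^2}=o(S).
\end{equation}

Inserting \eqref{I1} and \eqref{I2} in \eqref{split}, with $\kappa=\pi c/2$,
we conclude that
\[
 \M_2\le\Big(c-\frac{6c}7+\frac{5\pi^2c^3}{3024}+o(1)\Big)S.
\]
This is Theorem \ref{thM2}.\qed

\end{document}
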